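\documentclass[]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A direct proof of delay-independent stability in monotone systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stability of a monotone system often survives the introduction of delays of any size. Devane and Lestas proved a general nonlinear result of this kind: if one trajectory of the undelayed system comes from infinity in every component and tends to the origin, then the origin is globally asymptotically stable under all bounded time-varying delays. We give a short, self-contained proof of their theorem under the original hypotheses. We raise a finite arc of the undelayed trajectory slightly, traverse it slowly, and show by a single first-contact argument that delayed solutions stay below it. Stability and attractivity are two cases of this one estimate. The proof needs no Lyapunov function, no auxiliary delayed system, and no convergence theorem for monotone semiflows. It also recovers the known regions of attraction and shows that settling times grow at most linearly with the delay bound.
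\end{abstract}

\section{Introduction} \label{sec:intro}

A dynamical system is monotone if ordered initial states give rise to ordered solutions. The study of such systems goes back to the comparison theorems of M\"uller~\cite{muller} and Kamke~\cite{kamke}, and grew into a general theory with the work of Hirsch~\cite{hirsch}. The monograph~\cite{smith} describes this theory and its application to delay differential equations.

A recurring question is whether the stability of a monotone system with delays can be decided by setting the delays to zero. This is so for linear systems~\cite{haddad}, and for homogeneous~\cite{mason,bokharaie} and subhomogeneous~\cite{subhom} ones. Devane and Lestas~\cite{DL} replaced these scaling assumptions by a condition on a single undelayed trajectory, which must converge in forward time and diverge in every component in backward time. Their proof, which is the only one we know of, has several stages. A possibly discontinuous Lyapunov function is built from the trajectory, following~\cite{rantzer}. A Razumikhin-type analysis shows that its sublevel sets are invariant, and these sets are shown to have greatest elements, at which the vector field is nonpositive. An autonomous delayed system is then introduced as an upper bound, and a comparison theorem and a convergence theorem from~\cite{smith} are applied to it. Stability is deduced afterwards from continuous dependence on initial data. In later work, Feyzmahdavian, Besselink, and Johansson~\cite{FBJ} obtained local stability and regions of attraction, also for unbounded delays, from differentiable max-separable Lyapunov functions and paths on which the vector field is strictly negative. Paths also take the place of Lyapunov functions in~\cite{kawano}.

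In this paper we prove the theorem of~\cite{DL} by comparing the delayed solution directly with the undelayed one, each running on its own clock. If the clock of the undelayed solution runs at a small rate $\delta$, then a delay of length $r$ sets it back by only $\delta r$. The resulting error is absorbed by an arbitrarily small upward perturbation of the trajectory. What remains is the classical argument which rules out a first point of contact between two functions.

The ingredients have clear precedents. The first-contact argument and the exponential perturbation are standard in the theory of differential inequalities~\cite{muller,kamke,walter}. Bounding a state by all earlier points of a trajectory is the idea behind the Lyapunov function of~\cite{rantzer}, and the use of monotonicity at a point of contact with the trajectory appears in~\cite[Lemma~2]{DL}. Barriers whose rate of decay is reduced to suit the delay are familiar from Halanay's inequality~\cite{halanay} and from the analysis of homogeneous systems~\cite{rates}. Our contribution is to combine these into one comparison, which applies to trajectories whose components need not be monotone and which replaces all the stages listed above.

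Sections~\ref{sec:notation} and~\ref{sec:probform} fix the notation and the hypotheses. We state the results in Section~\ref{sec:convres} and prove them in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} compares the proof with the original one and examines the role of the delay bound, and Section~\ref{sec:conclusions} concludes. The Appendix contains the standard proof that solutions remain nonnegative.

\section{Notation} \label{sec:notation}

For $v,w\in\R^n$ we write $v\le w$ if $v_i\le w_i$ for every $i$, and $v\ll w$ if $v_i<w_i$ for every $i$. The vector with all entries equal to $1$ is $\one$, and $\|\cdot\|$ is the maximum norm.

The delay bound $r\ge0$ is fixed, and $\mathcal{C}$ is the space of continuous functions $[-r,0]\to\R^n$, with the supremum norm and the pointwise order. The constant function with value $v$ is $\hat v\in\mathcal{C}$, and we abbreviate $\phi\le\hat v$ to $\phi\le v$. The history $x_t\in\mathcal{C}$ of a solution $x$ is given by $x_t(\theta)=x(t+\theta)$. The subscript $i$ always denotes a component.

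\section{Problem formulation} \label{sec:probform}

We work under the hypotheses of~\cite{DL}. The delayed system is
\begin{equation} \label{delsys}
\dot x(t)=f(x(t))+g^t(x_t), \qquad t\ge t_0\ge0,
\end{equation}
where $f\colon\R^n\to\R^n$ and each $g^t\colon\mathcal{C}\to\R^n$ are locally Lipschitz, $g^t(\phi)$ is continuous in $t$, and
\begin{align}
v\le w,\ v_i=w_i \ &\Longrightarrow\ f_i(v)\le f_i(w), \label{fmon}\\
\phi\le\psi \ &\Longrightarrow\ g^t(\phi)\le g^t(\psi). \label{gmon}
\end{align}
On constant functions, $g^t$ is assumed not to depend on $t$. This is the case when time enters only through the delays. We put $G(v):=g^t(\hat v)$ and $F:=f+G$. Both maps are locally Lipschitz, and the undelayed system is
\begin{equation} \label{undelsys}
\dot y(s)=F(y(s)).
\end{equation}
We will use~\eqref{gmon} in the form
\begin{equation} \label{sandwich}
\begin{aligned}
\phi\le v \ &\Longrightarrow\ g^t(\phi)\le G(v),\\
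\phi\ge v \ &\Longrightarrow\ g^t(\phi)\ge G(v).
\end{aligned}
\end{equation}

As in~\cite{DL}, the origin is an equilibrium, $F(0)=0$, and stability refers to nonnegative initial data. Solutions of~\eqref{delsys} or~\eqref{undelsys} with such data remain nonnegative (see the Appendix). The origin is \emph{stable} for~\eqref{delsys} if, for every $\epsilon>0$ and $t_0\ge0$, there is $\mu>0$ such that $0\le x_{t_0}\le\mu\one$ implies $\|x(t)\|\le\epsilon$ for all $t\ge t_0$. It is \emph{globally asymptotically stable} if, in addition, every solution with $x_{t_0}\ge0$ tends to $0$.\footnote{For existence and continuation of solutions see~\cite[Ch.~2]{hale}. Our estimates hold on the interval of existence of $x$. They keep $x$ bounded, and hence $\dot x$ bounded by~\eqref{sandwich}, so the solutions in Theorem~\ref{thm:main} and Corollary~\ref{cor:local} exist for all $t\ge t_0$.}

\section{Convergence results} \label{sec:convres}

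The result to be proved is Theorem~1 of~\cite{DL}.

\begin{thm}[Devane and Lestas] \label{thm:main}
Let $y\colon\R\to\R^n$ be a solution of~\eqref{undelsys} each of whose components tends to $+\infty$ as $s\to-\infty$ and to $0$ as $s\to+\infty$. Then the origin is a globally asymptotically stable equilibrium of~\eqref{delsys}.
\end{thm}

\begin{rem} \normalfont
The proof gives slightly more than is stated in~\cite{DL}. The stability is uniform in $t_0$, and the convergence is uniform in $t_0$ and over bounded sets of initial data.
\end{rem}

We deduce the theorem from a comparison that involves only a finite arc of $y$. It says that a delayed solution which starts below the first part of the arc is pushed below the rest of it at a definite speed, up to a small error.

\begin{lem} \label{lem:comp}
Let $a<c\le b$ and $\eta>0$, and let $y$ be a solution of~\eqref{undelsys} on $[a,b]$ with
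\begin{equation} \label{drop}
y(c)+\eta\one\le y(a).
\end{equation}
Then there are $\mu,\delta>0$, independent of $t_0$, such that every solution of~\eqref{delsys} with
\begin{equation} \label{init}
x_{t_0}\le y(s)+\mu\one \quad\text{for all } s\in[a,c]
\end{equation}
satisfies
\begin{equation} \label{bound}
x(t)\le y(s)+\eta\one
\end{equation}
whenever $t\ge t_0$ and $a\le s\le\min\{b,\,c+\delta(t-t_0)\}$.
\end{lem}

Lemma~\ref{lem:comp} also yields the local results of~\cite{DL}, namely Lemma~1 and Corollaries~1 and~2 there, without the differentiability assumed in those corollaries.

\begin{cor} \label{cor:local}
Let $y$ be a solution of~\eqref{undelsys} on $[0,\infty)$ with $y(0)\gg0$ and $y(s)\to0$. Choose $c>0$ with $y(c)\ll y(0)$, and set
\begin{equation} \label{zeta}
\zeta_i:=\min_{0\le s\le c}y_i(s).
\end{equation}
Then $\zeta\gg0$, the origin is stable for~\eqref{delsys}, and every solution with $0\le x_{t_0}\le\zeta$ tends to $0$.
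\end{cor}

\section{Proofs of the results} \label{sec:proofs}

We prove Lemma~\ref{lem:comp} first. Corollary~\ref{cor:local} and Theorem~\ref{thm:main} each follow from it directly, and neither depends on the other.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:comp}]
We raise $y$ to a curve $z$ that satisfies a strict differential inequality, and then show that $x$ cannot touch $z$.

\textbf{Step 1:} Let $L$ be a Lipschitz constant for $F$ on the compact set of points within distance $\eta$ of $y([a,b])$. For $s\in[a,b]$ put
\begin{equation*}
\varepsilon(s):=\eta e^{(L+1)(s-b)}, \qquad z(s):=y(s)+\varepsilon(s)\one,
\end{equation*}
and let $\mu:=\varepsilon(a)/2$. Then $y+\mu\one\ll z\le y+\eta\one$, so~\eqref{drop} gives $z(c)\ll z(a)$. Moreover,
\begin{equation*}
\dot z=F(y)+(L+1)\varepsilon\one\ \ge\ F(z)+\varepsilon\one\ \gg\ F(z)+\mu\one.
\end{equation*}
Since $G\circ z$ is uniformly continuous, there is therefore $\rho>0$ such that
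\begin{equation} \label{strict}
\dot z(s)\gg f(z(s))+G(z(s'))
\end{equation}
for all $s,s'\in[a,b]$ with $|s-s'|\le\rho$. Set $\delta:=\rho/(\rho+r)$, so that $\delta\le1$ and $\delta r\le\rho$.

\textbf{Step 2:} Define the slow clock
\begin{equation*}
\sigma(t):=\min\big\{b,\ c+\delta\max\{t-t_0,0\}\big\}.
\end{equation*}
It takes values in $[c,b]$, and
\begin{equation} \label{clock}
\sigma(t-h)\ge\sigma(t)-\delta h \quad\text{for } h\ge0.
\end{equation}
The function
\begin{equation*}
d(t):=\max_i\ \max_{a\le s\le\sigma(t)}\big(x_i(t)-z_i(s)\big)
\end{equation*}
is continuous, and by~\eqref{init} it is negative on $[t_0-r,t_0]$. Since $z\le y+\eta\one$, it suffices to show that $d$ never vanishes.

Suppose that $t>t_0$ is the first zero of $d$. Then there are $i$ and $s\in[a,\sigma(t)]$ with
\begin{equation*}
x(t)\le z(s), \qquad x_i(t)=z_i(s).
\end{equation*}
We have $s>a$, because $x(t)\le z(c)\ll z(a)$. Put $s':=\max\{a,s-\rho\}$. For every $u\in[t-r,t]$ we have $d(u)\le0$, and $s'\le\sigma(u)$ by~\eqref{clock} and $\delta r\le\rho$. Hence $x_t\le z(s')$. Now~\eqref{fmon}, \eqref{sandwich}, and~\eqref{strict} give
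\begin{equation*}
\dot x_i(t)\le f_i(z(s))+G_i(z(s'))<\dot z_i(s).
\end{equation*}
Consequently $x_i(t-h)>z_i(s-h)$ for all small $h>0$. For such $h$ we also have $a\le s-h\le\sigma(t-h)$, by~\eqref{clock} and $\delta\le1$. Thus $d(t-h)>0$, which contradicts the choice of $t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:local}]
Let $e_i$ be the $i$th unit vector. Since $y\ge0$ and $F(0)=0$, conditions~\eqref{fmon} and~\eqref{gmon} give $\dot y_i\ge F_i(y_ie_i)\ge-My_i$ on $[0,c]$ for some constant $M$. Hence $\zeta\gg0$.

Take any $\eta>0$ so small that $y(c)+\eta\one\le y(0)$ and $2\eta\one\le y(0)$, and choose $b\ge c$ with $y(b)\le\eta\one$. By Lemma~\ref{lem:comp} with $a=0$, a solution with $0\le x_{t_0}\le\zeta$ satisfies $0\le x(t)\le2\eta\one$ for all large $t$. By the same lemma with $c$ replaced by $b$, there is $\mu>0$ such that this bound holds for all $t\ge t_0$ when $0\le x_{t_0}\le\mu\one$. As $\eta$ is arbitrarily small, these two statements give convergence and stability.
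\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The solution $y$ is nonnegative at all large negative times, and hence at all times. Let $\eta>0$, and choose $b$ with $y(b)\le\eta\one$. For any $c\le b$, the backward divergence of $y$ provides $a<c$ satisfying~\eqref{drop}. We apply Lemma~\ref{lem:comp} with two choices of $c$, taking $s=b$ in~\eqref{bound} both times.

First let $c=b$. Since $y\ge0$, condition~\eqref{init} holds whenever $0\le x_{t_0}\le\mu\one$. Then $0\le x(t)\le2\eta\one$ for all $t\ge t_0$, so the origin is stable.

Next, given $R>0$, let $c\le b$ be such that $y(s)\ge R\one$ for all $s\le c$. Condition~\eqref{init} now holds whenever $0\le x_{t_0}\le R\one$, and then
\begin{equation} \label{settle}
0\le x(t)\le2\eta\one \quad\text{for all } t\ge t_0+(b-c)/\delta.
\end{equation}
Since $R$ and $\eta$ are arbitrary, every solution with $x_{t_0}\ge0$ tends to $0$.
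\end{IEEEproof}

\section{Discussion} \label{sec:discussion}

\subsection{Connections with the original proof}

The point $\zeta$ in~\eqref{zeta} coincides with the one that is defined in~\cite{DL} through the Lyapunov function.\footnote{In the notation of~\cite{DL}, take $t^p=c$. The function $T_i$ is nonincreasing, and $T_i(\xi)\ge c$ exactly when $\xi\le\zeta_i$. So $h_i(c)=T_i(\zeta_i)$, and continuity of $y_i$ gives $y_i(h_i(c))=\zeta_i$.} The purpose of the first two steps of the proof there is to show that $F(\zeta)\le0$. Formula~\eqref{zeta} explains this inequality. The component $y_i$ attains its minimum over $[0,c]$ at some $s>0$, and there $\dot y_i(s)\le0$. Since $\zeta\le y(s)$ with equality in component $i$, we get $F_i(\zeta)\le F_i(y(s))\le0$.

This observation would already shorten the original proof, but it would leave in place the auxiliary delayed system, the two theorems from~\cite{smith}, the exclusion of nonzero equilibria, and the separate argument for stability. These are needed because the inequality $F(\zeta)\le0$ by itself gives invariance and says nothing about progress towards the origin. Lemma~\ref{lem:comp} keeps the time parametrization of $y$, and so obtains invariance and progress together.

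\subsection{Dependence on the delay bound}

In the proof of Theorem~\ref{thm:main}, the numbers $a,b,c,\mu,\rho$ are chosen using only $f$, $G$, $y$, $R$, and $\eta$. In particular, the neighborhood found in the stability argument does not depend on the delays. The settling time in~\eqref{settle} is
\begin{equation*}
(b-c)\Big(1+\frac{r}{\rho}\Big),
\end{equation*}
so it involves the delays only through $r$, and grows linearly in $r$.

This order of growth cannot be improved. The scalar system $\dot x(t)=-2x(t)+x(t-r)$ satisfies the hypotheses of Theorem~\ref{thm:main} with $y(s)=e^{-s}$. Let $t_0=0$ and let $x=1$ on $[-r,0]$. If $x\ge2^{-k}$ on $[-r,kr]$, then $\dot x\ge-2x+2^{-k}$ on $[kr,(k+1)r]$, and so $x\ge2^{-k-1}$ there. By induction, the solution does not fall below $2^{-k}$ before time $kr$.

\subsection{Nonpositive systems}

The upper bounds on $x$ in the proof of Theorem~\ref{thm:main} do not use the assumption $x_{t_0}\ge0$. Furthermore, $-x$ solves a system of the same type, with right-hand side given by $v\mapsto-f(-v)$ and $\phi\mapsto-g^t(-\phi)$. Suppose that~\eqref{undelsys} has, besides $y$, a solution that tends to $0$ in forward time and to $-\infty$ in every component in backward time. Applying the upper bounds to both $x$ and $-x$ then gives global asymptotic stability for initial data of arbitrary sign. After a translation of the equilibrium, this is the global result in Appendix~B of~\cite{DL}.

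\section{Conclusions} \label{sec:conclusions}

We have proved the theorem of Devane and Lestas on delay-independent stability by one elementary comparison. A trajectory of the undelayed system, slightly raised and sufficiently slowed down, is a barrier for the delayed system. Stability, global attractivity, regions of attraction, and a settling time of the correct order in the delay bound all follow by choosing the arc of the trajectory to which the comparison is applied.

\section*{Appendix\\Positivity of solutions}

The following fact is classical~\cite[Ch.~5]{smith} and is part of the setting of~\cite{DL}. We include its proof so that the paper is self-contained. It also covers~\eqref{undelsys}, which is the autonomous special case $g^t(\phi)=G(\phi(0))$ of~\eqref{delsys}.

\begin{lem}
If $F(0)=0$ and $x$ solves~\eqref{delsys} on $[t_0,t_1]$ with $x_{t_0}\ge0$, then $x\ge0$ on $[t_0,t_1]$.
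\end{lem}

\begin{IEEEproof}
Let $K$ exceed a Lipschitz constant for $F$ on the unit ball. For $0<\epsilon\le1$, put $w(t):=-\epsilon e^{K(t-t_1)}\one$. Then $x\gg w$ on $[t_0-r,t_0]$. Suppose that $t\le t_1$ is the first time at which $x_i(t)=w_i(t)$ for some $i$. Since $w$ is decreasing, $x_t\ge w(t)$. So~\eqref{fmon} and~\eqref{sandwich} give
\begin{equation*}
\dot x_i(t)\ge F_i(w(t))>Kw_i(t)=\dot w_i(t).
\end{equation*}
This is impossible, because $x_i-w_i$ is positive before $t$ and zero at $t$. Hence $x\gg w$ on $[t_0,t_1]$, and we let $\epsilon\to0$.
\end{IEEEproof}

\end{document}
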